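# Strong approximation of the empirical Kantorovich distance under the Doukhan–Massart–Rio condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dedecker and Merlevède proved an almost sure invariance principle for the Kantorovich distance between the empirical and marginal distributions of a strongly mixing sequence. They assume $\int_0^\infty\sqrt{v(t)}\,dt<\infty$, where $v(t)=\sum_k\alpha(k)\wedge P(|X_0|>t)$. We prove a strong approximation under the strictly weaker condition $\int_0^\infty t\,v(t)\,dt<\infty$, which is the classical condition for a single real-valued sum. The result covers cases where the central limit theorem in $L^1$ fails, and it only uses a two-point dependence coefficient. It gives a compact law of the iterated logarithm for the centered distance, for which the condition is sharp at every summable polynomial mixing rate. We also show that the theorem of Dedecker and Merlevède remains true with the one-point coefficient in place of Rosenblatt's.

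## 1. Introduction

### 1.1 Setting

Let $(X_k)_{k\in\mathbb Z}$ be a stationary ergodic sequence of integrable, nonconstant real random variables. Let $\mu$ be their law, $F$ their distribution function, and $H(t)=P(|X_0|>t)$. Put $\mu_n=n^{-1}\sum_{k=1}^n\delta_{X_k}$ and
$$Y_k(t)=\mathbf 1_{X_k\le t}-F(t),\qquad S_n=\sum_{k=1}^nY_k .$$
The Kantorovich distance then satisfies $nW_1(\mu_n,\mu)=\int|S_n(t)|\,dt$.

Write $\mathcal F_k=\sigma(X_i,i\le k)$ and $E_k=E(\cdot\mid\mathcal F_k)$. Let $\alpha(k)$ be Rosenblatt's strong mixing coefficient. We also use the weaker coefficients of [5, 6]:
$$\alpha_1(k)=\sup_tE|E_0Y_k(t)|,$$
$$\alpha_2(k)=\alpha_1(k)\vee\sup_{j\ge i\ge k}\ \sup_{s,t}E\big|E_0[Y_i(s)Y_j(t)]-E[Y_i(s)Y_j(t)]\big| .$$
They are nonincreasing, and $\alpha_1\le\alpha_2\le\min(1,4\alpha)$. They tend to zero for many sequences that are not strongly mixing. For strongly mixing sequences, ergodicity is automatic.

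We set all three coefficients equal to $1$ at $k=0$, which affects none of the conditions below. Define
$$v(t)=\sum_{k\ge0}\alpha(k)\wedge H(t),\qquad v_i(t)=\sum_{k\ge0}\alpha_i(k)\wedge H(t)\quad(i=1,2).$$
When $\sum_k\alpha_1(k)<\infty$, let
$$\Gamma(s,t)=\sum_{k\in\mathbb Z}E[Y_0(s)Y_k(t)],\qquad \sigma(t)=\sqrt{\Gamma(t,t)} .$$
For a weight $w>0$, a centered random element $Z$ of $L^1(w\,dt)$ *has covariance $\Gamma$* if $E[\int fZ\int gZ]=\iint f(s)g(t)\Gamma(s,t)\,ds\,dt$ whenever $f/w$ and $g/w$ are bounded. For $n\ge16$, put
$$a_n=\sqrt{n\log\log n},\qquad b_n=\sqrt{n/\log\log n}.$$

### 1.2 Known results

For i.i.d. variables, del Barrio, Giné and Matrán [1] showed that $\sqrt n\,W_1(\mu_n,\mu)$ converges in law if and only if $\int_0^\infty\sqrt H<\infty$. For dependent sequences, Dedecker and Merlevède [6] proved this convergence under
$$\int_0^\infty\sqrt{v_1(t)}\,dt<\infty. \tag{1}$$

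The almost sure invariance principle asserts that there are i.i.d. centered Gaussian elements $Z_k$ of $L^1(dt)$, with covariance $\Gamma$, such that
$$nW_1(\mu_n,\mu)-\int\Big|\sum_{k=1}^nZ_k(t)\Big|\,dt=o(a_n)\quad\text{a.s.} \tag{2}$$
To my knowledge, the best criteria for (2) in terms of the above coefficients are the following two. Each implies (1).

* Cuny [4], as a consequence of his theorem under a Maxwell–Woodroofe condition, requires $\sum_{k\ge0}(k+1)^{-1/2}\int_0^\infty\sqrt{\alpha_1(k)\wedge H(t)}\,dt<\infty$.
* Dedecker and Merlevède [7, Theorem 2.1] require $\int_0^\infty\sqrt{v(t)}\,dt<\infty$, with Rosenblatt's coefficient.

Less is needed for the single sum $\sum_{k\le n}(X_k-EX_k)$. The condition $\int_0^\infty t\,v(t)\,dt<\infty$ of Doukhan, Massart and Rio [8] gives its almost sure invariance principle (Rio [11]). Dedecker, Gouëzel and Merlevède [5] weakened this to
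$$\int_0^\infty t\,v_2(t)\,dt<\infty. \tag{DMR}$$
The hypothesis of [7] implies (DMR), since $t\sqrt{v(t)}\le\int_0^t\sqrt v$. The gap between the two types of condition is pointed out in [6, §3.1].

For i.i.d. variables there are results beyond the range of the central limit theorem: distributional limits after centering [1], and the Ledoux–Talagrand characterization of the law of the iterated logarithm [10, Chapter 8]. Their proofs rely on independence.

### 1.3 New results

Under (DMR) the function $\sigma$ need not be integrable. In that case no Gaussian element of $L^1(dt)$ has covariance $\Gamma$, so the integral in (2) has to be truncated. We use Rio's truncation levels, which also appear in the proofs of [7].

If $X_0$ is bounded, put $M_n=\infty$. Otherwise, for $0<u\le 1$ let
$$Q(u)=\inf\{t\ge0:H(t)\le u\},\qquad q(u)=\min\{k\ge1:\alpha_2(k)\le u\}.$$
For $n\in\mathbb D=\{16,32,64,\dots\}$ set
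$$u_n=\min\{u\in(0,1]:q(u)Q(u)\le b_n\},\qquad M_n=Q(u_n),$$
and put $M_k=M_n$ for $n/2<k\le n$. The minimum exists because $qQ$ is nonincreasing and right-continuous, vanishes at $1$, and tends to $\infty$ at $0$. We have $u_n\to0$, so $M_n\to\infty$.

**Theorem 1.** *Assume* (DMR). *Put*
$$\Sigma_n=\int_{-M_n}^{M_n}\sigma(t)\,dt,\qquad \kappa^2=\sup_{\|f\|_\infty\le1}\iint f(s)f(t)\Gamma(s,t)\,ds\,dt .$$
*Then $\kappa<\infty$, and the following hold.*

**(a)** *On an extension of the probability space there are i.i.d. centered Gaussian elements $Z_k$ of $L^1((1+t^2)^{-1}dt)$, with covariance $\Gamma$, such that*
$$nW_1(\mu_n,\mu)-\int_{-M_n}^{M_n}\Big|\sum_{k=1}^nZ_k(t)\Big|\,dt=o(a_n)\quad\text{a.s.}$$
*If $\int\sigma<\infty$, then $Z_k\in L^1(dt)$ and* (2) *holds.*

**(b)** $nEW_1(\mu_n,\mu)=\sqrt{2n/\pi}\;\Sigma_n+o(a_n)$.

**(c)** *Almost surely, the sequence*
$$\sqrt{\frac{n}{2\log\log n}}\,\big(W_1(\mu_n,\mu)-EW_1(\mu_n,\mu)\big)$$
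*is bounded, and its set of limit points is $[0,\kappa]$.*

Since $\sigma(t)\le2\sqrt{v_1(|t|)}$ (see (4) below), Theorem 1 contains Theorem 2.1 and Corollary 2.1 of [7].

Parts (b) and (c) also determine the almost sure size of the uncentered distance under (DMR):

* The sequence $nW_1(\mu_n,\mu)/a_n$ is a.s. bounded if and only if $\Sigma_n=O(\sqrt{\log\log n})$.
* If $\Sigma_n=o(\sqrt{\log\log n})$, then (c) holds without centering.
* If $\Sigma_n/\sqrt{\log\log n}\to\infty$, then $\sqrt n\,W_1(\mu_n,\mu)\sim\sqrt{2/\pi}\,\Sigma_n$ a.s.

If $\alpha_2(k)=O(k^{-r})$ with $r>1$, then $v_2=O(H^{1-1/r})$. So (DMR) holds as soon as $\int_0^\infty tH(t)^{1-1/r}dt<\infty$. For instance, if $H(t)^{1-1/r}\asymp t^{-2}(\log t)^{-\theta}$, Theorem 1 applies for $\theta>1$. At this rate of dependence, the criteria of [4] and [7] require $\theta>2$. The next theorem shows that our condition cannot be relaxed.

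**Theorem 2.** *Let $r>1$, and let $H$ be the tail function of a nonnegative integrable variable with $\int_0^\infty tH(t)^{1-1/r}dt=\infty$. There is a stationary sequence with $P(|X_0|>t)=H(t)$ and $\alpha(k)=O(k^{-r})$ such that, for every real sequence $(c_n)$,*
$$\limsup_n|nW_1(\mu_n,\mu)-c_n|/a_n=\infty\quad\text{a.s.}$$
*The same conclusion holds for every i.i.d. symmetric integrable sequence with $EX_0^2=\infty$.*

Our last result gives (2) under exactly the hypothesis (1) of the central limit theorem. It therefore contains both criteria quoted in §1.2.

**Theorem 3.** *Assume that $\sum_k\alpha_1(k)<\infty$, and let $w>0$ satisfy $\int w(t)\sqrt{v_1(|t|)}\,dt<\infty$. There are stationary martingale differences $D_k$ in $L^1(w\,dt)$, with $E[D_1(s)D_1(t)]=\Gamma(s,t)$, such that*
$$\int\Big|S_n-\sum_{k=1}^nD_k\Big|\,w\,dt=o(\sqrt n)\quad\text{a.s.}$$
*On an extension of the probability space there are i.i.d. centered Gaussian elements $Z_k$ of $L^1(w\,dt)$, with covariance $\Gamma$, such that*
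$$\int\Big|S_n-\sum_{k=1}^nZ_k\Big|\,w\,dt=o(a_n)\quad\text{a.s.}$$
*In particular,* (1) *implies* (2).

For bounded variables, Theorem 3 needs only $\sum\alpha_1(k)<\infty$. The earlier criteria need $\sum\sqrt{\alpha_1(k)/k}<\infty$ or $\sum\alpha(k)<\infty$.

**Example.** Let $(\xi_k)$ be the stationary Markov chain associated with a generalized Pomeau–Manneville map of parameter $\gamma<1/2$. It is not strongly mixing, but $\alpha_2(k)=O(k^{-(1-\gamma)/\gamma})$ by [5, Proposition 1.17]. Let $X_k=g(\xi_k)$, where $g$ is positive and nonincreasing, and $g(x)\le Cx^{-(1-2\gamma)/2}|\log x|^{-\theta}$ near $0$. By the computations in [6, §3.1], Theorem 1 applies for $\theta>1/2$, while (1) is guaranteed only for $\theta>1$. This concerns the chain; we do not treat the orbits of the map, for which time is reversed.

**Method.** There are two main steps. First, an upcrossing argument shows that the coboundary in Gordin's decomposition [9] is $o(\sqrt n)$ almost surely (§3). This handles bounded ranges of $t$. Second, we prove that the $L^1$ norm over large $|t|$ concentrates around its mean, even though this mean may be much larger than $a_n$ (§§4–5). For this we combine Lindeberg's smoothing method with an exponential supermartingale.

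## 2. Preliminaries

We write $\|x\|_I=\int_I|x(t)|\,dt$. Conditional expectations are computed from regular conditional distributions, so they are jointly measurable in $t$.

Besides standard martingale inequalities, we use four known results.

**(F1)** (Cuny [4, Proposition 3.3].) Let $(D_k)$ be stationary ergodic martingale differences in $L^1(w\,dt)$ with $\int(ED_1(t)^2)^{1/2}w(t)\,dt<\infty$. On an extension of the space there are i.i.d. centered Gaussian $Z_k$ with the same covariance such that $\int|\sum_{k\le n}(D_k-Z_k)|\,w\,dt=o(a_n)$ a.s.

In (F2) and (F3), $Z$ is a centered Gaussian element of a separable Banach space, and $s^2=\sup_{\|f\|\le1}Ef(Z)^2$, the supremum being over the dual unit ball.

**(F2)** (Gaussian law of the iterated logarithm [10, Chapter 8].) For i.i.d. copies $Z_k$ of $Z$, the sequence $\|\sum_{k\le n}Z_k\|/(\sqrt2a_n)$ is a.s. bounded with limit set $[0,s]$.

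**(F3)** (Gaussian concentration [2, Chapter 5].) For all real $\lambda$, $E\exp(\lambda(\|Z\|-E\|Z\|))\le e^{\lambda^2s^2/2}$.

**(F4)** (Kolmogorov's lower bound [10, Lemma 8.1].) Let each $B_l$ be a finite sum of independent centered variables, all bounded by one fixed constant, and let $s_l^2=EB_l^2$. If $x_l/s_l\to\infty$ and $x_l/s_l^2\to0$, then $P(B_l>x_l)\ge\exp(-(1+o(1))x_l^2/(2s_l^2))$.

We have $|Y_k(t)|\le1$. Outside a countable set of $t$, which we ignore, $E|Y_0(t)|=2F(t)(1-F(t))\le2H(|t|)$. Hence
$$\sum_{k\ge0}E|E_0Y_k(t)|\le2v_1(|t|). \tag{3}$$
For $k\ge0$, the quantity $|E[Y_0(s)Y_k(t)]|$ is at most each of $\alpha_1(k)$, $2H(|s|)$ and $2H(|t|)$. Hence
$$\sum_{k\in\mathbb Z}|E[Y_0(s)Y_k(t)]|\le4v_1(|s|\vee|t|). \tag{4}$$
The right side of (4) therefore bounds both $|\Gamma(s,t)|$ and $p^{-1}|E[S_p(s)S_p(t)]|$, for every $p\ge1$.

Since $H(t)>0$ for some $t>0$, condition (1) forces $\sum\alpha_1(k)<\infty$, and (DMR) forces $\sum\alpha_2(k)<\infty$. Under (DMR), inequality (4) gives $\Gamma\in L^1(\mathbb R^2)$, so $\kappa<\infty$.

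## 3. Martingale approximation and proof of Theorem 3

**Lemma 4.** *Let $(y_k,A_k)$ be a stationary adapted sequence of pairs of integrable real variables, with $A_{k-1}=E_{k-1}(y_k+A_k)$. Suppose that*
$$\omega^2:=E\big[|y_0|(|y_0|+|A_0|)\big]<\infty .$$

*(i) The martingale differences $D_k=y_k+A_k-A_{k-1}$ satisfy $ED_1^2=E(y_0^2+2y_0A_0)$.*

*(ii) $A_n=o(\sqrt n)$ a.s., and $A^*=\sup_{n\ge1}|A_n|/\sqrt n$ satisfies $EA^*\le2E|A_0|+12\omega$.*

*Proof.* (i) Let $\phi_h$ be the $C^1$ function with $\phi_h(0)=\phi_h'(0)=0$ and $\phi_h''=2\cdot\mathbf 1_{[-h,h]}$. It is Lipschitz. We have $A_0+D_1=A_1+y_1$, $E_0D_1=0$ and $E\phi_h(A_0)=E\phi_h(A_1)$. Therefore
$$E\big[\phi_h(A_0+D_1)-\phi_h(A_0)-\phi_h'(A_0)D_1\big]=E\big[\phi_h(A_1+y_1)-\phi_h(A_1)\big].$$
As $h\to\infty$, the left integrand is nonnegative and increases to $D_1^2$. The right integrand tends to $y_1^2+2y_1A_1$ and is dominated by $2|y_1|(|y_1|+|A_1|)$. This proves (i).

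(ii) We adapt Doob's upcrossing argument. Fix $h>0$ and put
$$V_k=(|A_k|-h)_+,\qquad z_k=|y_k|\mathbf 1_{|y_k|+|A_k|>h}.$$
By Jensen's inequality,
$$V_{k-1}\le E_{k-1}(|y_k+A_k|-h)_+\le E_{k-1}(V_k+z_k).$$
So $e_k=V_k-V_{k-1}+z_k$ satisfies $E_{k-1}e_k\ge0$. By stationarity, $Ee_k=Ez_0$.

Let $\tau=\inf\{k\ge1:V_k\ge h\}$. Since $\{V_0=0,\tau\ge k\}\in\mathcal F_{k-1}$,
$$hP(V_0=0,\tau\le n)\le E[\mathbf 1_{V_0=0}V_{\tau\wedge n}]\le\sum_{k=1}^nE[\mathbf 1_{V_0=0,\,\tau\ge k}\,e_k]\le nEz_0 .$$
For $x>0$ and $j\ge0$, apply this with $h=2^jx$ and $n=4^{j+1}$. The events
$$\Omega_j(x)=\Big\{|A_0|\le2^jx,\ \max_{1\le k\le4^{j+1}}|A_k|\ge2^{j+1}x\Big\}$$
then satisfy
$$\sum_{j\ge0}P(\Omega_j(x))\le\frac4x\,E\Big[|y_0|\sum_{j\ge0}2^j\mathbf 1_{2^jx<|y_0|+|A_0|}\Big]\le\frac{8\omega^2}{x^2}.$$
By the Borel–Cantelli lemma, $\limsup|A_n|/\sqrt n\le2x$ a.s. Since $x$ is arbitrary, $A_n=o(\sqrt n)$ a.s.

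If $|A_0|\le x$ and $A^*>2x$, then some $\Omega_j(x)$ occurs. Thus
$$P(A^*>2x)\le P(|A_0|>x)+\min(1,8\omega^2/x^2).$$
Integrating in $x$ gives $EA^*\le2E|A_0|+4\sqrt8\,\omega$. ∎

*Proof of Theorem 3.* By (3), the series $A_k(t)=\sum_{j\ge1}E_kY_{k+j}(t)$ converges in $L^1(P)$ and a.s. The pair $(Y_k(t),A_k(t))$ satisfies the hypotheses of Lemma 4, with $E|A_0(t)|\le2v_1(|t|)$ and $\omega(t)^2\le2v_1(|t|)$. Put $D_k=Y_k+A_k-A_{k-1}$, so that
$$S_n-\sum_{k=1}^nD_k=A_0-A_n .$$

Since $v_1$ is bounded, both $E|A_0(t)|$ and $EA^*(t)$ are at most $C\sqrt{v_1(|t|)}$. Hence $\int(|A_0|+A^*)\,w\,dt<\infty$ a.s. By Lemma 4(ii) and Fubini's theorem, almost surely $A_n(t)/\sqrt n\to0$ for almost every $t$. Dominated convergence in $t$ gives $\int|A_0-A_n|\,w\,dt=o(\sqrt n)$ a.s.

Apply Lemma 4(i) to $y_k=Y_k(s)\pm Y_k(t)$ and subtract the two identities. This gives
$$E[D_1(s)D_1(t)]=E[Y_0(s)Y_0(t)+Y_0(s)A_0(t)+Y_0(t)A_0(s)]=\Gamma(s,t).$$
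In particular $ED_1(t)^2\le4v_1(|t|)$, so (F1) provides the $Z_k$. Under (1) we may take $w=1$, and (2) follows from the triangle inequality. ∎

When $w$ is continuous, every bounded Borel set $I$ satisfies
$$E\|Z_1\|_I=\sqrt{2/\pi}\int_I\sigma(t)\,dt. \tag{5}$$
To see this, let $\Pi_j$ denote averaging over dyadic intervals of length $2^{-j}$. The variable $(\Pi_jZ_1)(t)$ is centered Gaussian, with the same variance as $(\Pi_jD_1)(t)$. Moreover $\Pi_jZ_1\to Z_1$ in $L^1(P;L^1(I))$, and $\Pi_jD_1\to D_1$ in $L^1(I;L^2(P))$. Letting $j\to\infty$ gives (5).

## 4. Concentration of the $L^1$ norm for separated blocks

In this section and the next we assume (DMR). Fix $\varepsilon\in(0,1)$, and an integer $K\ge1$ so large that
$$\delta=\delta_K:=\int_K^\infty t\,v_2(t)\,dt\le1 .$$
The symbol $C_\varepsilon$ denotes constants that depend **only on $\varepsilon$**. For $n\in\mathbb D$ write
$$a=a_n,\qquad b=b_n,\qquad \ell=\log\log n,\qquad L=\lceil\log n\rceil .$$
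Thus $ab=n$ and $a=b\ell$.

For a Borel set $I\subset\{K<|t|\le b\}$, put $\Lambda(I)=\int_Idt/|t|$. Then $\Lambda(I)\le2\log b\le L$, and
$$\int_I4|t|v_2(|t|)\,dt\le8\delta,\qquad\iint_{I^2}4v_2(|s|\vee|t|)\,ds\,dt\le32\delta,\qquad\int_I\sqrt{4v_2(|t|)}\,dt\le\sqrt{8\delta\Lambda(I)}. \tag{6}$$
The last bound follows from the first by the Cauchy–Schwarz inequality.

**Lemma 5.** *Let $m,p,q\ge1$ be integers and let $M>0$, with $mp\le n$ and $\beta:=pM\le b$. Let $I\subset\{K<|t|\le M\}$ satisfy*
$$\sqrt{\beta/b}\;\Lambda(I)\le7\ell .$$
*Let $P_1,\dots,P_m$ be intervals of $p$ integers with $\min P_i-\max P_{i-1}\ge q$. Put*
$$U_i=\sum_{k\in P_i}Y_k,\qquad T_i=U_1+\dots+U_i,\qquad c(t)=ES_p(t)^2,\qquad g(i)=\sqrt{2i/\pi}\int_I\sqrt{c(t)}\,dt .$$
*Then*
$$\max_{0\le i\le m}\big|\,\|T_i\|_I-g(i)\big|\le(18\varepsilon+C_\varepsilon\sqrt\delta)\,a+\Delta,$$
*where $\Delta\ge0$ is a random variable with $E\Delta\le C_\varepsilon nM\alpha_2(q)+2bL(\log n)^{-4}$.*

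*Proof.* **Step 1: conditional moments.** Let $\mathcal H_i=\mathcal F_{\max P_i}$, with $\mathcal H_0$ trivial. When treating block $i$, write $E'=E(\cdot\mid\mathcal H_{i-1})$. Define the $\mathcal H_{i-1}$-measurable variable
$$\begin{aligned}d_i={}&\int_I|E'U_i(t)|\,dt+\frac1\beta\int_I|t|\,\big|E'[U_i(t)^2]-c(t)\big|\,dt\\&+\frac1\beta\iint_{I^2}\big|E'[U_i(s)U_i(t)]-E[U_i(s)U_i(t)]\big|\,ds\,dt .\end{aligned}$$
By the definition of $\alpha_2$,
$$Ed_i\le\Big(2Mp+\frac{M^2p^2}\beta+\frac{4M^2p^2}\beta\Big)\alpha_2(q)=7\beta\alpha_2(q). \tag{7}$$

Let $\Theta_i=\int_I|t|\,(U_i(t)^2+c(t))\,dt$. We have $|U_i|\le p$ and $c\le p^2$. Together with (4) and (6), this gives
$$\Theta_i\le2\beta^2,\qquad E'\Theta_i\le16p\delta+\beta d_i,\qquad E'\Big(\int_IfU_i\Big)^2\le32p\delta+\beta d_i . \tag{8}$$
The last bound holds for every $\mathcal H_{i-1}$-measurable random function $f$ with $|f|\le1$.

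**Step 2: smoothing.** Let $N$ be standard normal, and put $\psi(x,s)=E|x+\sqrt sN|$ for $s>0$. The function $\partial_x^2\psi(\cdot,s)$ is twice the $N(0,s)$ density. Hence
$$|\partial_x\psi|\le1,\qquad|\partial_x^2\psi|\le s^{-1/2},\qquad|\partial_x^3\psi|\le s^{-1}.$$
Also $\psi(x,s+c)=E\psi(x+\sqrt cN,s)$. For $|y|\le p$ and $0\le c\le p^2$, Taylor's formula therefore gives
$$\Big|\psi(x+y,s)-\psi(x,s+c)-y\,\partial_x\psi(x,s)-\tfrac12(y^2-c)\,\partial_x^2\psi(x,s)\Big|\le\frac{p\,(y^2+c)}s . \tag{9}$$

Choose
$$\rho(t)=\frac{\varepsilon\sqrt{b\beta}}{|t|}.$$
By the hypotheses of the lemma, $\int_I\rho\le7\varepsilon a$. For $t\in I$ we also have
$$\frac1{\rho(t)}\le\frac{|t|}{\varepsilon\beta},\qquad\frac p{\rho(t)^2}\le\frac{|t|}{\varepsilon^2b}. \tag{10}$$

Fix a terminal index $j\le m$. For $0\le i\le j$ put
$$s_i(t)=(j-i)c(t)+\rho(t)^2,\qquad\Psi_i=\int_I\psi(T_i(t),s_i(t))\,dt .$$
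Since $s_{i-1}=s_i+c$ and $s_i\ge\rho^2$, (9) and (10) give
$$\xi_i:=\Psi_i-\Psi_{i-1}=\int_If_iU_i+\int_Ih_i\,(U_i^2-c)+r_i .$$
Here $f_i$ and $h_i$ are $\mathcal H_{i-1}$-measurable, and
$$|f_i|\le1,\qquad|h_i(t)|\le\frac{|t|}{\varepsilon\beta},\qquad|r_i|\le\frac{\Theta_i}{\varepsilon^2b}.$$

The first term of $\xi_i$ has absolute value at most $2\beta$. The sum of the other two has absolute value at most $2\Theta_i/(\varepsilon^2\beta)\le4\beta/\varepsilon^2$, so its square is at most $8\Theta_i/\varepsilon^4$. The conditional means of the first two terms are bounded in absolute value by $d_i$ and $d_i/\varepsilon$.

Put $\gamma_i=p\delta/b+d_i$, which does not depend on $j$. From (8) and $\beta\le b$ we obtain
$$|\xi_i|\le C_\varepsilon b,\qquad|E'\xi_i|\le C_\varepsilon\gamma_i,\qquad E'\xi_i^2\le C_\varepsilon b\gamma_i . \tag{11}$$

**Step 3: an exponential supermartingale.** Let $\lambda=1/(\varepsilon b)$. By (11) and the inequality $e^x\le1+x+x^2e^{|x|}$,
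$$E'e^{\pm\lambda\xi_i}\le\exp(\lambda C_\varepsilon\gamma_i).$$
So, for each sign, $\exp\big(\pm\lambda(\Psi_i-\Psi_0)-\lambda C_\varepsilon\sum_{k\le i}\gamma_k\big)$ is a positive supermartingale starting at $1$. The maximal inequality gives, for $x>0$,
$$P\Big(\max_{i\le j}|\Psi_i-\Psi_0|>C_\varepsilon\sum_{i\le m}\gamma_i+x\Big)\le2e^{-\lambda x}.$$
We integrate this over $x\ge4\varepsilon a$. Since $4\lambda\varepsilon a=4\ell$ and $mp\delta/b\le\delta a$, we get
$$\max_{i\le j}|\Psi_i-\Psi_0|\le(4\varepsilon+C_\varepsilon\delta)a+C_\varepsilon\sum_{i\le m}d_i+\Delta^{(j)}, \tag{12}$$
where $\Delta^{(j)}\ge0$ and $E\Delta^{(j)}\le2b(\log n)^{-4}$.

**Step 4: removing the smoothing.** Use (12) for each $j$ in the grid $\mathcal J=\{\lfloor lm/L\rfloor:1\le l\le L\}$. Given $i\le m$, choose $j\in\mathcal J$ with $0\le j-i\le m/L$.

We have $0\le\psi(x,s)-|x|\le\sqrt s$, $\psi(0,s)=\sqrt{2s/\pi}$, and $s_0=ic+s_i$. Therefore both $|\Psi_i-\|T_i\|_I|$ and $|\Psi_0-g(i)|$ are at most
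$$\int_I\sqrt{s_i}\le\sqrt{m/L}\int_I\sqrt c+\int_I\rho\le\sqrt{8\delta n}+7\varepsilon a .$$
The last step uses (4), (6) and $\Lambda(I)\le L$.

The lemma follows with $\Delta=C_\varepsilon\sum_{i\le m}d_i+\sum_{j\in\mathcal J}\Delta^{(j)}$. Its mean is bounded by (7), since $m\beta\le nM$. ∎

## 5. Proof of Theorem 1

Apply Theorem 3 with $w(t)=(1+t^2)^{-1}$, and put $G_k=Z_1+\dots+Z_k$. Almost surely, for every $K$,
$$\|S_k-G_k\|_{[-K,K]}=o(a_k). \tag{13}$$
To handle the range $|t|>K$, define
$$m_K(k)=\sqrt{2k/\pi}\int_{K<|t|\le M_k}\sigma(t)\,dt .$$

**Proposition 6.** *Almost surely,*
$$\lim_{K\to\infty}\limsup_{k\to\infty}\frac1{a_k}\Big|\,\|S_k\|_{\{|t|>K\}}-m_K(k)\Big|=0, \tag{14}$$
$$\lim_{K\to\infty}\limsup_{k\to\infty}\frac1{a_k}\Big|\,\|G_k\|_{\{K<|t|\le M_k\}}-m_K(k)\Big|=0. \tag{15}$$
*Relation* (14) *also holds with the absolute value replaced by its expectation.*

If $X_0$ is bounded, all these terms vanish for large $K$ (for $G_k$, by (5)). So in §§5.1–5.3 we assume that $X_0$ is unbounded.

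### 5.1 The truncation levels

For $n\in\mathbb D$ let $q_n=q(u_n)$. Then $q_nM_n\le b_n$ and $\alpha_2(q_n)\le u_n$. Since $q(u)=\sum_{k\ge0}\mathbf 1_{u<\alpha_2(k)}$ for $u<1$,
$$\int_0^1qQ^2=\sum_{k\ge0}\int_0^{\alpha_2(k)}Q^2=2\int_0^\infty t\,v_2(t)\,dt<\infty .$$

We have $M_n\alpha_2(q_n)+\int_{M_n}^\infty H\le\int_0^{u_n}Q$, and $q(u)Q(u)>b_n$ for $u<u_n$. The numbers $b_n=n/a_n$ grow geometrically along $\mathbb D$. Hence
$$\sum_{n\in\mathbb D}\frac n{a_n}\Big(M_n\alpha_2(q_n)+\int_{M_n}^\infty H\Big)\le\int_0^1Q\sum_{n\in\mathbb D}b_n\mathbf 1_{b_n<qQ}\le C\int_0^1qQ^2<\infty. \tag{16}$$
If $k>q_n$ and $u<\alpha_2(k)$, then $Q(u)\ge M_n$. Hence also
$$M_n^2\sum_{k>q_n}\alpha_2(k)\le\int_0^1qQ^2 . \tag{17}$$

### 5.2 Proof of (14)

Keep $\varepsilon$, $K$ and $\delta$ as in §4. Call a sequence $(\Delta_n)_{n\in\mathbb D}$ of nonnegative variables *negligible* if $\Delta_n/a_n\to0$ both a.s. and in $L^1$. This holds if $\sum_{n\in\mathbb D}E\Delta_n/a_n<\infty$. It also holds if $\Delta_n$ is deterministic and $O(\sqrt n)$. By (16), the remainder in Lemma 5 is negligible when $q=q_n$ and $M\le M_n$.

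Take $n\in\mathbb D$ large, so that in particular $M_n>K$. Put $q=q_n$ and $M'=M_n/L^3$. Split $\{|t|>K\}$ into
$$I_1=\{K<|t|\le M'\},\qquad I_2=\{K\vee M'<|t|\le M_n\},\qquad I_3=\{|t|>M_n\}.$$
The set $I_1$ may be empty.

**The range $I_3$.** We have $E\max_{k\le n}\|S_k\|_{I_3}\le4n\int_{M_n}^\infty H$. By (16), this maximum is negligible.

**The range $I_2$.** Here $\Lambda(I_2)\le6\log L\le7\ell$ for large $n$. Cut the positive integers into consecutive blocks of length $q$. Apply Lemma 5, with $p=q$ and $M=M_n$, separately to the odd and to the even blocks contained in $[1,n]$.

By (4) and (6), each family satisfies $g(m)\le\sqrt{56\delta n\ell}\le8\sqrt\delta\,a$. In the same way, $\sqrt n\int_{I_2}\sigma\le8\sqrt\delta\,a$. An incomplete block contributes at most $2qM_n\le2b$ to $\|S_k\|_{I_2}$. Therefore, for $I=I_2$,
$$\max_{k\le n}\Big|\,\|S_k\|_I-\sqrt{2k/\pi}\int_I\sigma\Big|\le(36\varepsilon+C_\varepsilon\sqrt\delta)\,a+\text{a negligible term}. \tag{18}$$

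**The range $I_1$.** Cut the positive integers alternately into long blocks of length $Lq$ and short blocks of length $q$, starting with a long one. Apply Lemma 5, with $M=M'$, to the blocks of each family contained in $[1,n]$. In both cases $\beta\le b/L^2$, so $\sqrt{\beta/b}\,\Lambda(I_1)\le1$ and the lemma applies.

The short blocks have total length at most $n/L$. For that family, (4) and (6) give $g(m)\le\sqrt{8\delta n}$. An incomplete block contributes at most $2LqM'\le2b$.

It remains to compare the centering of the long blocks with $\sqrt{2k/\pi}\int_{I_1}\sigma$. Let $p=Lq$ and $c(t)=ES_p(t)^2$. By (4),
$$\Big|\frac{c(t)}p-\sigma(t)^2\Big|\le\sum_{j\in\mathbb Z}\min\Big(1,\frac{|j|}p\Big)\,|E[Y_0(t)Y_j(t)]|\le\frac{4v_2(|t|)}L+2\sum_{j>q}\alpha_2(j).$$
Suppose that exactly $i$ long blocks are contained in $[1,k]$, where $k\le n$. Since $p\le Lb$, for large $n$ we have $0\le k-ip\le iq+p\le2n/L$. Consequently
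$$|ic(t)-k\sigma(t)^2|\le\frac{12n\,v_2(|t|)}L+2n\sum_{j>q}\alpha_2(j).$$
Using $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$, and then (6) and (17), we get
$$\Big|g(i)-\sqrt{2k/\pi}\int_{I_1}\sigma\Big|\le\sqrt{24\delta n}+2M_n\Big(2n\sum_{j>q}\alpha_2(j)\Big)^{1/2}=O(\sqrt n),$$
uniformly in $k\le n$. So (18) also holds for $I=I_1$.

**Conclusion.** Add the three ranges. For $n/2<k\le n$ we have $M_k=M_n$ and $a_n\le2a_k$. Hence the $\limsup$ in (14) is at most $144\varepsilon+C_\varepsilon\sqrt{\delta_K}$, both almost surely and in the version with expectations. Let $K\to\infty$, and then $\varepsilon\to0$. ∎

### 5.3 Proof of (15)

Let $n\in\mathbb D$ and $I=\{K<|t|\le M_n\}$. By (4) and (6), $E(\int_IfG_j)^2\le32\delta n$ whenever $j\le n$ and $|f|\le1$. For fixed $j$, consider the martingale
$$N_k^{(j)}=E\big(\|G_j\|_I\mid Z_1,\dots,Z_k\big)-E\|G_j\|_I,\qquad k\le j .$$
By (F3) and Doob's inequality applied to $\exp(\pm\lambda N_k^{(j)})$,
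$$P\Big(\max_{k\le j}|N_k^{(j)}|>16\sqrt\delta\,a\Big)\le2\exp\Big(-\frac{256\,\delta a^2}{64\,\delta n}\Big)=2(\log n)^{-4}.$$
These probabilities are summable over $n\in\mathbb D$ and $j\in\{\lfloor ln/L\rfloor:1\le l\le L\}$.

Given $k\le n$, choose such a $j$ with $0\le j-k\le n/L$. By the triangle inequality, (5) and (6),
$$\big|N_k^{(j)}-(\|G_k\|_I-E\|G_k\|_I)\big|\le2E\|G_{j-k}\|_I\le2\sqrt{8\delta n}.$$
For $n/2<k\le n$, (5) also gives $E\|G_k\|_I=m_K(k)$. By the Borel–Cantelli lemma, the $\limsup$ in (15) is a.s. at most $32\sqrt{\delta_K}$. ∎

### 5.4 End of the proof

**(a)** For fixed $K$ and large $k$,
$$\begin{aligned}\Big|kW_1(\mu_k,\mu)-\|G_k\|_{[-M_k,M_k]}\Big|\le{}&\|S_k-G_k\|_{[-K,K]}+\Big|\,\|S_k\|_{\{|t|>K\}}-m_K(k)\Big|\\&+\Big|\,\|G_k\|_{\{K<|t|\le M_k\}}-m_K(k)\Big|.\end{aligned}$$
The approximation follows from (13), (14) and (15).

If $\int\sigma<\infty$, then $Z_k\in L^1(dt)$ by (5). By (F2) and (4), $\limsup_k\|G_k\|_{\{|t|>K\}}/a_k\le8\sqrt{\delta_K}$ a.s. Since $M_k\to\infty$, the truncation can be dropped, which gives (2).

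**(b)** For fixed $K$, both $E\|S_k\|_{[-K,K]}$ and $\sqrt{2k/\pi}\,\Sigma_k-m_K(k)$ are $O(\sqrt k)$. Now use (14) in its version with expectations.

**(c)** Let $x_k$ be the sequence in (c). By (b), (13) and (14),
$$\lim_{K\to\infty}\limsup_{k\to\infty}\Big|x_k-\frac{\|G_k\|_{[-K,K]}}{\sqrt2\,a_k}\Big|=0\quad\text{a.s.}$$
By (F2), the second sequence is a.s. bounded with limit set $[0,\kappa_K]$. Here $\kappa_K$ is defined like $\kappa$, but with $f$ supported in $[-K,K]$. Since $\Gamma\in L^1(\mathbb R^2)$, we have $\kappa_K\to\kappa$.

So $(x_k)$ is a.s. bounded, and its limit set is a closed set whose Hausdorff distance to $[0,\kappa_K]$ tends to zero. That set is $[0,\kappa]$. ∎

## 6. Sharpness: proof of Theorem 2

We use a process that is constant on renewal intervals, in the spirit of the counterexamples in [8]. Let $Q$ be the quantile function associated with the given $H$.

**Construction.** Partition $\mathbb Z$ into blocks by a stationary renewal process whose spacings satisfy $P(\tau\ge k)=k^{-r-1}$ for $k\ge1$. Let $\tau_0$ be the length of the block containing $0$. Then
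$$\pi_k:=P(\tau_0\ge k)=E[\tau\mathbf 1_{\tau\ge k}]/E\tau\ge k^{-r}/E\tau .$$
Given the partition, give each block of length $k$ a mark $\zeta$, uniform on $(\pi_{k+1},\pi_k)$, and a symmetric sign $\eta$, all independently. On that block put $X_i=\eta Q(\zeta)$.

The mark $\zeta_0$ of the block containing $0$ is uniform on $(0,1)$. So $X_0$ is symmetric, and $|X_0|$ has tail $H$. Moreover $\tau_0\ge c\,\zeta_0^{-1/r}$ for some $c>0$, and therefore
$$E[\tau_0Q(\zeta_0)^2]\ge c\int_0^1u^{-1/r}Q(u)^2\,du=\frac{2cr}{r-1}\int_0^\infty tH(t)^{1-1/r}\,dt=\infty. \tag{19}$$

For the i.i.d. statement, take blocks of length $1$ and uniform marks. The left side of (19) is then $EX_0^2=\infty$, and the last part of the proof applies unchanged.

**Mixing rate.** A block that has lasted $j$ steps ends at that point with probability $1-(j/(j+1))^{r+1}$, which decreases in $j$. So we can use the monotone coupling for decreasing failure rates (compare Brown [3]). If two such renewal processes are driven by the same uniform variables, the one with the smaller age keeps the smaller age, and it starts a new block whenever the other does.

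Let $\nu\ge1$ be the first positive time at which a block of $X$ starts. Take a stationary copy $X'$, independent of $\nu$ and $(X_i)_{i<\nu}$, and use the monotone coupling from time $\nu$ on. At the first time $\nu'\ge\nu$ at which $X'$ starts a block, so does $X$. From then on, use the same blocks, marks and signs for both.

Now $X'$ is independent of $\mathcal F_0$, and $X_i=X_i'$ for $i\ge\nu'$. The variables $\nu$ and $\nu'-\nu+1$ have the same law, with tail
$$P(\nu>k)=\sum_{j>k}P(\tau\ge j)/E\tau=O(k^{-r}).$$
Hence $\alpha(k)\le P(\nu'>k)=O(k^{-r})$.

**Failure of the law of the iterated logarithm.** The variable $\limsup_n|nW_1(\mu_n,\mu)-c_n|/a_n$ is unchanged when finitely many $X_i$ are changed. A strongly mixing sequence has a trivial tail σ-field, so this variable is a.s. equal to a constant $C_0$. Suppose that $C_0<\infty$.

Fix $K$, and call a block *small* if its length and its value $Q(\zeta)$ are both at most $K$. Put
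$$s_K^2=E\big[\tau_0Q(\zeta_0)^2\,\mathbf 1_{\tau_0\le K,\ Q(\zeta_0)\le K}\big].$$
By (19), $s_K\to\infty$. Take $K$ so large that $s_K>3(2C_0+3)$.

Let $\mathcal E$ be the σ-field generated by the partition, the marks, and the signs of the blocks that are not small. Then $c_n'=c_n-\|S_n\|_{\{|t|>K\}}$ is $\mathcal E$-measurable. With $V_n=\|S_n\|_{[-K,K]}$, we have
$$\limsup_n|V_n-c_n'|/a_n=C_0\quad\text{a.s.} \tag{20}$$

By (4), $EV_n=O(\sqrt n)$, so $P(V_n>a_n)\to0$. By Fatou's lemma, the set of $l$ such that $V_n\le a_n$ for both $n=2^l$ and $n=2^{l+1}$ a.s. has upper density $1$. By (20), the same is true of the $\mathcal E$-measurable set
$$\mathcal L=\{l:\ c_n'\le(C_0+2)a_n\ \text{ for }n=2^l\text{ and }n=2^{l+1}\}.$$
By (20) again, $V_n\le(2C_0+3)a_n$ for these two values of $n$ and all large $l\in\mathcal L$.

By symmetry of $\mu$,
$$-\int_{-K}^KS_n(t)\,dt=\sum_{i=1}^n\big((X_i\wedge K)\vee(-K)\big)=y_n+R_n .$$
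Here $y_n$ is $\mathcal E$-measurable, and $R_n$ is the sum of the $X_i$, $1\le i\le n$, that lie in small blocks. Thus $|y_n+R_n|\le V_n$.

Reversing the signs of all small blocks preserves the law of the process, fixes $y_n$ and $\mathcal L$, and changes $R_n$ into $-R_n$. So the eventual bound $(2C_0+3)a_n$ holds for $|y_n-R_n|$ as well, and hence for $|R_n|$. Almost surely, therefore,
$$|R_{2^{l+1}}-R_{2^l}|\le3(2C_0+3)\,a_{2^l}\quad\text{for all large }l\in\mathcal L. \tag{21}$$

Let $B_l$ be the sum of the $X_i$ over the small blocks contained in $(2^l,2^{l+1}]$. It differs from $R_{2^{l+1}}-R_{2^l}$ by at most $2K^2$. Given $\mathcal E$, the $B_l$ are independent Rademacher sums with coefficients at most $K^2$. By the ergodic theorem, their conditional variances are a.s. asymptotic to $s_K^22^l$. So (F4) gives, for large $l$,
$$P(B_l>s_Ka_{2^l}\mid\mathcal E)\ge l^{-1/2-o(1)}\ge1/l .$$

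Since $\mathcal L$ has upper density $1$, $\sum_{l\in\mathcal L}1/l=\infty$. By the Borel–Cantelli lemma, applied conditionally on $\mathcal E$, we have $B_l>s_Ka_{2^l}$ for infinitely many $l\in\mathcal L$. This contradicts (21) and the choice of $K$. Hence $C_0=\infty$. ∎
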